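\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\fin}{f_{\textnormal{in}}}

\title{Decreasing Riesz potentials and the isotropic Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the $L^p$ and $L^\infty$ estimates of Gualdani and Guillen for the isotropic Landau equation with very soft potentials. It rests on the observation that certain Riesz potentials of the solution, among them the diffusion coefficient, are non-increasing in time at every point. The $L^\infty$ estimate then follows by testing the equation once against a truncated heat kernel. No Sobolev inequality, theory of weights or iteration is needed for it, and the range of interaction exponents is slightly enlarged.
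\end{abstract}

\maketitle

\section{Introduction and main result}

The subject of this note is the isotropic Landau equation
\begin{align}\label{eqn:iso}
 \partial_t f=\dive\big(a\nabla f-f\nabla a\big),\qquad a=c_{d,\gamma}\,f*|v|^{2+\gamma},
\end{align}
for a function $f(v,t)\ge0$, where $v\in\R^d$, $d\ge3$ and $c_{d,\gamma}>0$. It is obtained from the homogeneous Landau equation by deleting the projection matrix from the collision kernel.

The model goes back to Krieger and Strain \cite{KS}, and the first results on its regularity dealt with radially decreasing solutions \cite{KS,GKS,GG16}. In \cite[Theorem 1.1]{GG21}, Gualdani and Guillen ruled out blow-up without any symmetry assumption for $\gamma\in(\gamma_*,-2]$, where $\gamma_*\in(-1-\frac d2,-2)$ solves $\frac{d}{d+\gamma+2}=\frac{d+\gamma}{-\gamma-2}$. Our purpose is to give a short proof of their theorem. We state it with $-1-\frac d2$ in place of $\gamma_*$, since the larger range requires no extra work.

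\begin{theorem}\label{thm:main}
Let $\gamma\in[-1-\frac d2,-2]$, and let $f\ge0$ be a classical solution of \eqref{eqn:iso} in $\R^d\times[0,T]$ whose initial datum $\fin$ has finite mass and second moment.
\begin{enumerate}
\item If $1\le p\le\frac{d+\gamma}{-2-\gamma}$, then $t\mapsto\|f(t)\|_{L^p(\R^d)}$ is non-increasing.
\item If $\gamma>-1-\frac d2$ and $\fin\in L^p(\R^d)$ for some $p>\frac d{d+\gamma+2}$, then for all $R>0$ and $\tau\in(0,T)$,
\begin{align*}
 \sup_{B_R\times[\tau,T]}f\le C(d,\gamma,p,\fin,R,\tau,T).
\end{align*}
The constant depends on $\fin$ only through its mass, second moment and $L^p$ norm. Bounds of the same kind hold for $\nabla_v^kf$ and $\partial_t\nabla_v^kf$ for every $k$, so the solution does not lose smoothness in finite time.
\end{enumerate}
\end{theorem}

The word \emph{classical} is not defined in \cite{GG21}, where integrations by parts over $\R^d$ are performed freely, so we say what we use. We take $f$ to be continuous on $\R^d\times[0,T]$, of class $C^{2,1}$ for $t>0$, and in $C([0,T];L^1(\R^d))$. As a condition at infinity we ask that
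\begin{align}\label{eqn:finite}
 \int_0^T\!\!\int_{\R^d}af\,dvdt<\infty\quad\text{and, in part (1) only,}\quad\int_0^T\!\!\int_{\R^d}f^p|\Delta a|\,dvdt<\infty.
\end{align}
These two integrals occur in the identities for the second moment and the $L^p$ norm on which \cite{GG21} is based, so their finiteness is implicit there. It holds, for example, for every bounded solution. Their size never enters the estimates of the theorem.

Let us fix notation and describe the proof. Put $\beta:=-2-\gamma$. For $\beta=0$, \eqref{eqn:iso} is the heat equation and the theorem is classical, so we assume $0<\beta\le\frac d2-1$. Leaving aside the zero solution, we rescale $f$ and $t$ so that $c_{d,\gamma}=1$ and $\int\fin\,dv=1$. We write
\begin{align*}
 u_\sigma(x,t):=\int_{\R^d}\frac{f(v,t)}{|v-x|^{\sigma}}\,dv,
\end{align*}
which is continuous in $(x,t)$ for $0\le\sigma<d$. Since $\beta+2<d$,
\begin{align}\label{eqn:a}
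 a=u_\beta,\qquad|\nabla a|\le\beta u_{\beta+1},\qquad-\Delta a=\beta(d-2-\beta)u_{\beta+2}.
\end{align}
The right hand side of \eqref{eqn:iso} equals $a\Delta f-f\Delta a$, and also $\Delta(af)-2\dive(f\nabla a)$. Hence, for test functions $\phi(v,t)$ with compact support in $v$,
\begin{align}\label{eqn:weak}
 \frac d{dt}\int_{\R^d}f\phi\,dv=\int_{\R^d}f\,\big(\partial_t\phi+a\Delta\phi+2\nabla a\cdot\nabla\phi\big)\,dv.
\end{align}

The $L^\infty$ estimate comes from three choices of $\phi$. The choice $|v-x|^{-\sigma}$ shows that
\begin{align*}
 t\mapsto u_\sigma(x,t)\ \text{ is non-increasing for every $x$, if }0<\sigma\le d-2-\beta.
\end{align*}
This bounds $u_{\beta+\alpha}$ for a small $\alpha>0$, which controls both the size and the oscillation of $a$. The choice $|v-x|^2$ bounds $a$ from below. Finally, a truncated heat kernel with diffusivity $a(x,t)$ gives
\begin{align*}
 f(x,t)\le Cr^{-d}+Cr^\alpha\sup_{Q}f,
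\end{align*}
where $Q$ is a parabolic cylinder of radius $r$ with top at $(x,t)$. For small $r$ the last term can be absorbed. Part (1) plays no role in this argument, and is proved separately by completing a square.

\subsection{Short background on earlier proofs}
In \cite{GG21}, part (1) is derived from a weighted Hardy inequality, and part (2) is derived from part (1). The second step is the long one. It uses the two-weight inequalities of Sawyer and Wheeden \cite{SW}, the $A_1$ and reverse H\"older properties of $a$ from \cite{GG19}, fractional integration, an $\varepsilon$-Poincar\'e inequality, a localized energy inequality and Moser's iteration. As pointed out in \cite{GG21}, one can instead pass from $L^p$ to $L^\infty$ with Silvestre's bounds for non-divergence equations with rough coefficients \cite{Sil}. Either way one needs an exponent $p$ admissible in both parts of the theorem, and this is the origin of $\gamma_*$. Snelson \cite{Sne} adapted the approach through Hardy's inequality to an isotropic Boltzmann equation.

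For $d=3$, Bowman and Ji \cite{BJ} later constructed global smooth solutions for all $\gamma\in[-3,-2]$, starting from bounded data with finite Fisher information and enough moments. Their result covers more exponents than Theorem \ref{thm:main} and lies deeper. They show that the Fisher information decreases, building on the work of Guillen and Silvestre \cite{GS} on the Landau equation, and then apply the methods of \cite{Sil}.

We have not found the monotonicity of the potentials $u_\sigma$ in the literature. The other devices used below are known. The symmetrized weak formulation is standard; see \cite{GGN} for this model with $\gamma=-d=-3$. Fournier and Tardy \cite{FT} obtain a sign from symmetrization and the monotonicity of radial weights in a related way, for two-particle moments of the Keller--Segel equation. The second moment identity, and its use to bound $a$ from below, are in \cite[Section 4]{GG21}. Our proof of part (1) is a pointwise version of the Hardy argument in \cite{GG21}. Freezing the coefficient in the fundamental solution is Levi's parametrix method \cite[Chapter 1]{Fri}, an idea used for equations in double divergence form by Sj\"ogren \cite{Sjo}. Absorbing a small term by weighting with the distance to the boundary is familiar from interior Schauder estimates \cite[Chapter 6]{GT}.

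\subsection{Outline}
Section \ref{sec:potentials} contains the monotonicity of the potentials and the resulting bounds on $a$. Part (1) of Theorem \ref{thm:main} is proved in Section \ref{sec:Lp}. In Section \ref{sec:mean} we test against the heat kernel, and in Section \ref{sec:Linfty} we deduce part (2). The only regularity theorem we quote is the linear Schauder estimate, at the very end, to pass from the bound on $f$ to bounds on its derivatives.

\section{Monotonicity of Riesz potentials}\label{sec:potentials}

Let $\phi\in C_c^2(\R^d)$. We write $a$ and $\nabla a$ in \eqref{eqn:weak} as integrals in a variable $w$, and symmetrize the gradient term in $v$ and $w$. The result is
\begin{align}\label{eqn:sym}
 \frac d{dt}\int f\phi\,dv=\iint\frac{f(v)f(w)}{|v-w|^\beta}\left[\Delta\phi(v)-\beta\,\frac{(\nabla\phi(v)-\nabla\phi(w))\cdot(v-w)}{|v-w|^2}\right]dvdw.
\end{align}
Integrated in time, this identity holds for every non-negative $\phi\in C^2(\R^d)$ with bounded Hessian. To see this, fix a radially non-increasing $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, set $\chi_L:=\chi(\cdot/L)$, and apply \eqref{eqn:sym} to $\phi\chi_L$. The Hessian of $\phi\chi_L$, and with it the bracket, is bounded uniformly in $L\ge1$. So we may let $L\to\infty$, by monotone convergence on the left and by \eqref{eqn:finite} and dominated convergence on the right.

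Taking $\phi=1$ and $\phi=|v-x|^2$, we find
\begin{align}\label{eqn:moments}
 \int_{\R^d}f(v,t)\,dv=1,\qquad u_{-2}(x,t)=u_{-2}(x,0)+2(d-\beta)\int_0^t\!\!\int_{\R^d}af\,dvdt'.
\end{align}
In particular $f(t)$ is a probability density, and Jensen's inequality gives
\begin{align}\label{eqn:Jensen}
 u_{-2}^{-1/2}\le u_\sigma^{1/\sigma}\le u_{\kappa}^{1/\kappa}\qquad\text{for }0<\sigma\le\kappa.
\end{align}
The next lemma is the main point of the note.

\begin{lemma}\label{lem:monotone}
If $0<\sigma\le d-2-\beta$, then $t\mapsto u_\sigma(x,t)$ is non-increasing for every $x\in\R^d$.
\end{lemma}

\begin{proof}
By translation we may take $x=0$. For $\varepsilon>0$ let $\phi=(\varepsilon+|v|^2)^{-\sigma/2}$ and $g=\sigma(\varepsilon+|v|^2)^{-1-\sigma/2}$. Then
\begin{align*}
 \nabla\phi=-g\,v,\qquad\Delta\phi=\Big(-d+\frac{(\sigma+2)|v|^2}{\varepsilon+|v|^2}\Big)g\le-(d-2-\sigma)g.
\end{align*}
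Moreover,
\begin{align*}
 \big(g(v)v-g(w)w\big)\cdot(v-w)=\frac{g(v)+g(w)}2\,|v-w|^2+\frac{g(v)-g(w)}2\,\big(|v|^2-|w|^2\big),
\end{align*}
and the last term is non-positive because $g$ is radially decreasing. The bracket in \eqref{eqn:sym} is therefore at most $-(d-2-\sigma)g(v)+\frac\beta2(g(v)+g(w))$. By symmetry in $v$ and $w$,
\begin{align*}
 \frac d{dt}\int_{\R^d}f\phi\,dv\le-(d-2-\beta-\sigma)\int_{\R^d}afg\,dv\le0.
\end{align*}
Integrate in time and let $\varepsilon\downarrow0$ by monotone convergence.
\end{proof}

\begin{cor}\label{cor:bounds}
Under the assumptions of part (2) of Theorem \ref{thm:main}, there are $\alpha\in(0,1)$ and $\lambda,\Lambda>0$ such that
\begin{align}\label{eqn:bounds}
 u_{\beta+\alpha}(x,t)\le\Lambda\quad\text{and}\quad a(x,t)\ge\lambda\qquad\text{for all }t\in[0,T]
\end{align}
and all $x\in B_{R+1}$. They depend only on $d,\gamma,p,R,T$, the second moment of $\fin$, and $\|\fin\|_{L^p}$.
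\end{cor}

\begin{proof}
The assumptions on $\gamma$ and $p$ say that $\beta<d-2-\beta$ and $\beta<d/p'$, where $p'$ is the conjugate exponent. Choose $\alpha\in(0,1)$ so that $\sigma:=\beta+\alpha$ is still smaller than both $d-2-\beta$ and $d/p'$. By Lemma \ref{lem:monotone} and H\"older's inequality, for every $x\in\R^d$,
\begin{align*}
 u_\sigma(x,t)\le u_\sigma(x,0)\le1+\big\||v|^{-\sigma}\big\|_{L^{p'}(B_1)}\|\fin\|_{L^p}=:\Lambda<\infty.
\end{align*}
Then $a\le\Lambda^{\beta/\sigma}\le\Lambda$ everywhere by \eqref{eqn:Jensen}. Using \eqref{eqn:Jensen} again, together with \eqref{eqn:moments}, we get for $x\in B_{R+1}$
\[
 a(x,t)\ge u_{-2}(x,t)^{-\beta/2}\ge\Big(2\int_{\R^d}\fin|v|^2dv+2(R+1)^2+2d\Lambda T\Big)^{-\beta/2}=:\lambda.\qedhere
\]
\end{proof}

\begin{remark}
We need some $\sigma$ with $\beta<\sigma\le d-2-\beta$. This is the reason for the restriction $\gamma>-1-\frac d2$, and the method does not reach the Coulomb case.
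\end{remark}

\section{Monotonicity of $L^p$ norms}\label{sec:Lp}

In our notation, part (1) of Theorem \ref{thm:main} reads as follows.

\begin{lemma}\label{lem:Lp}
If $1\le p\le(d-2-\beta)/\beta$, then $t\mapsto\int f^p\,dv$ is non-increasing.
\end{lemma}

\begin{proof}
By \eqref{eqn:a} and the Cauchy--Schwarz inequality,
\begin{align}\label{eqn:CS}
 p|\nabla a|^2\le p\beta^2u_{\beta+1}^2\le p\beta^2u_\beta u_{\beta+2}\le-a\Delta a.
\end{align}
Since $\partial_tf\ge a\Delta f$, the strong maximum principle shows that $f>0$ for $t>0$. From $\partial_tf^p=pf^{p-1}(a\Delta f-f\Delta a)$ we compute
\begin{align*}
 &\Delta(af^p)-2p\dive(f^p\nabla a)-\partial_tf^p\\
 &\qquad=(p-1)f^p\big(pa|\nabla\log f|^2-2p\nabla a\cdot\nabla\log f-\Delta a\big)\\
 &\qquad=(p-1)\frac{f^p}a\big(p|a\nabla\log f-\nabla a|^2-p|\nabla a|^2-a\Delta a\big).
\end{align*}
This is non-negative by \eqref{eqn:CS}. Therefore
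\begin{align*}
 \frac d{dt}\int_{\R^d}f^p\chi_L\,dv\le\int_{\R^d}f^p\big(a\Delta\chi_L+2p\nabla a\cdot\nabla\chi_L\big)\,dv.
\end{align*}
It remains to remove the cutoff. For $L\ge1$, \eqref{eqn:moments} gives $u_{-2}\le CL^2$ on $B_L\times[0,T]$, with $C$ independent of $L$. By \eqref{eqn:Jensen} it follows that $L^{-2}u_\beta+L^{-1}u_{\beta+1}\le Cu_{\beta+2}$ there. The right hand side above is thus at most $C\int_{|v|\ge L/2}f^p|\Delta a|\,dv$. Its integral in time tends to $0$ as $L\to\infty$ by \eqref{eqn:finite}, and the lemma follows.
\end{proof}

\section{A mean value inequality}\label{sec:mean}

In this section $\alpha\in(0,1)$ is fixed, and constants depend only on $d$, $\beta$ and $\alpha$. We first show that the potential $u_{\beta+\alpha}$ at a point measures how far $a$ is from being constant around that point.

\begin{lemma}\label{lem:osc}
At each fixed time, and for every $x\in\R^d$,
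\begin{align*}
 \int_{\R^d}\frac{|a(x+z)-a(x)|+|z|\,|\nabla a(x+z)|}{|z|^{d+\alpha}}\,dz\le Cu_{\beta+\alpha}(x).
\end{align*}
\end{lemma}

\begin{proof}
Let $K(z)=|z|^{-\beta}$, so that $a(x+z)=\int K(z-w)f(x+w)\,dw$. The left hand side is at most $\int J(w)f(x+w)\,dw$, where
\begin{align*}
 J(w):=\int_{\R^d}\frac{|K(z-w)-K(w)|+|z|\,|\nabla K(z-w)|}{|z|^{d+\alpha}}\,dz.
\end{align*}
For $w\ne0$ this integral is finite, because the numerator is $O(|z|)$ near $z=0$, integrable near $z=w$, and bounded at infinity. As $J$ is radial and homogeneous of degree $-\beta-\alpha$, we have $J(w)=C|w|^{-\beta-\alpha}$.
\end{proof}

Next we build the test function. Let $G(z,s)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$. Fix $\zeta\in C_c^\infty(B_1\times(-1,1))$ equal to $1$ near the origin, and set
\begin{align*}
 P_r(z,s):=\zeta(z/r,s/r^2)\,G(z,s),\qquad r,s>0.
\end{align*}
This function satisfies
\begin{align}\label{eqn:P}
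 |(\Delta-\partial_s)P_r|\le Cr^{-d-2},\qquad|\Delta P_r|+\frac{|\nabla P_r|}{|z|}\le C\,\frac{s^{\alpha/2-1}}{|z|^{d+\alpha}}.
\end{align}
By scaling it is enough to check this for $r=1$. Recall that $|\nabla^kG|\le C(|z|+\sqrt s)^{-d-k}$ for $k=0,1,2$. The first bound follows because $(\Delta-\partial_s)P_1=G\,(\Delta-\partial_s)\zeta+2\nabla\zeta\cdot\nabla G$ vanishes near the origin. The second follows because, for $k=1,2$,
\begin{align*}
 |\nabla^kP_1|\le C(|z|+\sqrt s)^{-d-k}\le C|z|^{2-k-d-\alpha}(\sqrt s)^{\alpha-2}.
\end{align*}

\begin{prop}\label{prop:mean}
Suppose that \eqref{eqn:bounds} holds at a point $x$. Let $r>0$ and $r^2/\lambda<t_0\le T$, and put $Q:=B_r(x)\times[t_0-r^2/\lambda,t_0]$. Then, with $C_0=C_0(d,\beta,\alpha)$,
\begin{align*}
 f(x,t_0)\le C_0\,r^{-d}+C_0\,\frac\Lambda\lambda\,r^\alpha\sup_Qf.
\end{align*}
\end{prop}

\begin{proof}
For $t<t_0$ define
\begin{align*}
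 s(t):=\int_t^{t_0}a(x,t')\,dt',\qquad\phi(v,t):=P_r\big(v-x,s(t)\big).
\end{align*}
Since $s'(t)=-a(x,t)\le-\lambda$, there is a time $t_1\in[t_0-r^2/\lambda,t_0)$ with $s(t_1)=r^2$. The integral $\int f\phi\,dv$ vanishes at $t=t_1$, and it tends to $f(x,t_0)$ as $t\uparrow t_0$ by the continuity of $f$. For $t_1<t<t_0$, \eqref{eqn:weak} gives
\begin{align*}
 \frac d{dt}\int_{\R^d}f\phi\,dv&=a(x,t)\int_{\R^d}f\,(\Delta-\partial_s)P_r\,dv\\
 &\qquad+\int_{B_r(x)}f\,\Big[\big(a(v,t)-a(x,t)\big)\Delta P_r+2\nabla a\cdot\nabla P_r\Big]dv\\
 &\le Cr^{-d-2}a(x,t)+C\Lambda\,s(t)^{\alpha/2-1}\sup_Qf.
\end{align*}
Here we used \eqref{eqn:P}, together with $\int f\,dv=1$ for the first term and Lemma \ref{lem:osc} for the second. Integrate over $(t_1,t_0)$ and change variables from $t$ to $s$. As $|ds|=a(x,t)\,dt\ge\lambda\,dt$, we obtain
\begin{align*}
 f(x,t_0)\le C\int_0^{r^2}\Big(r^{-d-2}+\frac\Lambda\lambda\,s^{\alpha/2-1}\sup_Qf\Big)\,ds,
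\end{align*}
which is the claim.
\end{proof}

\section{The $L^\infty$ estimate}\label{sec:Linfty}

We now work under the assumptions of part (2) of Theorem \ref{thm:main}, with $\alpha,\lambda,\Lambda$ given by Corollary \ref{cor:bounds}.

\begin{lemma}\label{lem:Linfty}
There is $C=C(d,\beta,\alpha,\lambda,\Lambda,R)$ such that
\begin{align*}
 f(v,t)\le C\big(1+t^{-d/2}\big)\qquad\text{for }v\in B_R,\ 0<t\le T.
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho(v,t):=\min\{R+1-|v|,\sqrt{\lambda t}\}$. The continuous function $\rho^df$ attains its maximum $M$ over $\overline B_{R+1}\times[0,T]$ at some point $(x,t_0)$. We may assume $M>0$, so that $\rho_0:=\rho(x,t_0)>0$.

Apply Proposition \ref{prop:mean} with $r=\varepsilon\rho_0$, where $0<\varepsilon\le\frac12$. This is allowed because $r^2<\rho_0^2\le\lambda t_0$. On the cylinder $Q$ we have $\rho\ge\rho_0/2$, and hence $f\le2^d\rho_0^{-d}M$. Multiplying by $\rho_0^d$ and using $\rho_0\le R+1$, we find
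\begin{align*}
 M\le C_0\,\varepsilon^{-d}+2^dC_0\,\frac\Lambda\lambda\,(R+1)^\alpha\varepsilon^\alpha M.
\end{align*}
Fix $\varepsilon$ so small that the last term is at most $M/2$. Then $M\le2C_0\varepsilon^{-d}$. Since $\rho\ge\min\{1,\sqrt{\lambda t}\}$ on $B_R$, the lemma follows.
\end{proof}

This proves the $L^\infty$ estimate in Theorem \ref{thm:main}. The statement about derivatives follows by the usual bootstrap, for which we recall the interior Schauder estimate in the space variable alone. Let $g$ be a bounded classical solution of $\partial_tg=A\Delta g+Bg$ in a cylinder. Suppose that $A$ and $B$ are continuous, that $A\ge\lambda>0$, and that $A(\cdot,t)$ and $B(\cdot,t)$ are bounded in $C^{k,1/2}$ uniformly in $t$. Then, on any smaller cylinder away from the parabolic boundary, $g(\cdot,t)$ is bounded in $C^{k+2,1/2}$ uniformly in $t$, in terms of these bounds and $\sup|g|$. The case $k=0$ is due to Brandt \cite{Bra}, and the others follow from it by taking difference quotients in $v$.

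\begin{cor}\label{cor:smooth}
For every $k$, the functions $\nabla_v^kf$ and $\partial_t\nabla_v^kf$ are bounded on $B_R\times[\tau,T]$ in terms of $k$, $\tau$ and the quantities listed in Corollary \ref{cor:bounds}.
\end{cor}

\begin{proof}
All bounds in this proof are local in $v$ and uniform for $t$ away from $0$. We have $\partial_tf=a\Delta f-(\Delta a)f$, where $a$ is bounded below, and the coefficients are multiples of $u_\beta$ and $u_{\beta+2}$. Since $f$ has mass one and is bounded by Lemma \ref{lem:Linfty}, and since $d-(\beta+2)>\frac12$, both potentials are bounded in $C^{0,1/2}$. Hence $f$ is bounded in $C^{2,1/2}$.

Each of the two kernels is the sum of a compactly supported integrable function and a smooth function with bounded derivatives of all orders. So a bound for $f$ in $C^{k,1/2}$ gives one for the coefficients in $C^{k,1/2}$, and then one for $f$ in $C^{k+2,1/2}$. By induction every $\nabla_v^kf$ is bounded, and the equation then bounds $\partial_t\nabla_v^kf$. This finishes the proof of Theorem \ref{thm:main}.
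\end{proof}

\end{document}
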